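\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Planar sides of 4-separations in Haj\'{o}s graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Haj\'{o}s graph is a smallest counterexample, if there is one, to the conjecture of
Haj\'{o}s that every graph without a $K_5$-subdivision has a 4-coloring. Xie, Xie, Yu, and
Yuan proved that if one side of a 4-separation in a Haj\'{o}s graph can be drawn in a disc
with the four shared vertices on the boundary, then that side has at most five vertices.
Their proof is a long structural analysis of wheels. We give a short proof, based on
Birkhoff's argument for rings of size four. The only results it quotes are the Four Color
Theorem and Menger's theorem.

\bigskip

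AMS Subject Classification: 05C10, 05C15, 05C40

Keywords: Coloring, graph subdivision, Kempe chain, separation
\end{abstract}

\section{Introduction}

The Four Color Theorem \cite{AH77,AHK77,RSST97} asserts that every planar graph is
4-colorable. Haj\'{o}s conjectured that planarity can be weakened here to the absence of a
$K_5$-subdivision and, more generally, that $k$ colors suffice for any graph without a
$K_{k+1}$-subdivision. The general statement is true for $k\le 3$ (Dirac \cite{Di52}) and
false for $k\ge 6$ (Catlin \cite{Ca79}). The cases $k=4$ and $k=5$ are, as far as we know,
unresolved. For $k=4$, Gir\~{a}o et al.\ \cite{GIM26} recently showed that every graph that
is not 4-colorable contains a subdivision of $K_5$ or of the graph obtained from $K_5$ by
splitting one vertex into two adjacent vertices of degree 3.

One approach to the case $k=4$ is to study a smallest counterexample. A graph $G$ is called a
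{\it Haj\'{o}s graph} if
\begin{itemize}
\item [(1)] no subgraph of $G$ is a subdivision of $K_5$,
\item [(2)] $G$ has no 4-coloring, and
\item [(3)] no graph with fewer vertices than $G$ satisfies both (1) and (2).
\end{itemize}
Such a graph is 4-connected, by a theorem of Yu and Zickfeld \cite{YZ06}. It is not
5-connected, by the Four Color Theorem and the Kelmans--Seymour conjecture, which was proved by
He, Wang, and Yu \cite{HWY20}. This directs attention to its 4-cuts. Sun and Yu \cite{SY16}
showed that deleting such a cut leaves exactly two components, and Xie, Xie, Yu, and Yuan
\cite{XXYY20} treated the case in which one side of the cut is planar.

Their result uses the following terms. A {\it $k$-separation} in a graph $G$ consists of two
edge-disjoint subgraphs $G_1,G_2$, neither contained in the other, whose union is $G$ and
which share exactly $k$ vertices; it is written $(G_1,G_2)$. Given a graph $H$ and
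$T\subseteq V(H)$, the pair $(H,T)$ is {\it planar} if $H$ can be drawn without crossings in a
closed disc so that $T$ lies on the boundary circle.

\begin{theo}[Xie, Xie, Yu, and Yuan \cite{XXYY20}]\label{main}
Let $(G_1,G_2)$ be a 4-separation in a Haj\'{o}s graph $G$, and suppose that
$(G_1,V(G_1\cap G_2))$ is planar. Then $|V(G_1)|\le 5$.
\end{theo}

The proof in \cite{XXYY20}, which is the only earlier one we know of, constructs a
$K_5$-subdivision from a wheel in $G_1$ and two disjoint paths in $G_2$. Finding a suitable
wheel takes a companion paper \cite{XXYY19}, and linking it to the cut takes a long case
analysis of 5-separations.

The purpose of this note is to prove Theorem~\ref{main} by comparing the colorings of the two
sides instead. A 4-coloring of either side partitions the four shared vertices into color
classes. Once all edges between these four vertices are assigned to $G_2$, the planar side
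$G_1$ produces at least 14 of the 15 possible partitions. So all 4-colorings of $G_2$ produce
one and the same partition. That partition can be ruled out by adding to $G_2$ a single edge or
a single vertex, and this gives a smaller counterexample to Haj\'{o}s' conjecture.

The ingredients of this argument are known. The Kempe chain analysis of a ring of four vertices
is due to Birkhoff \cite{Bi13}. The closest statement to our Lemma~\ref{patterns} is that of
Dvo\v{r}\'{a}k, Lidick\'{y}, and Mohar \cite[Section~2]{DLM25}: if the outer face of a plane
graph is bounded by an induced 4-cycle, then at least three of the four types of 4-colorings of
that cycle extend to the graph. Steps (3) and (4) in the proof of Lemma~\ref{patterns} are the
same argument, and step (2) is a vertex identification like the one they apply to graphs with
one crossing. Replacing part of a Haj\'{o}s graph by a few edges or by a vertex is done
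repeatedly in \cite{XXYY19}, for specific configurations. Our contribution is the observation
that these ideas together dispose of all planar sides at once.

In Section 2, we determine how many partitions a planar side can miss. In Section 3, we join a
vertex of the planar side to the cut by four paths. Theorem~\ref{main} is deduced in Section 4.
None of the results on Haj\'{o}s graphs mentioned above is used. Besides the Four Color
Theorem, we need only the fan version of Menger's theorem \cite{Me27}: if $T\subseteq V(H)$ and
$v\in V(H)\setminus T$, then the maximum number of paths in $H$ from $v$ to $T$ that pairwise
share only $v$ equals the minimum size of a subset of $V(H)\setminus\{v\}$ meeting every path
in $H$ from $v$ to $T$.

Graphs are finite and simple, and a {\it 4-coloring} is a proper vertex coloring with colors
from $\{1,2,3,4\}$. We write $G-X$ for the graph obtained from $G$ by deleting a set $X$ of
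vertices, and $G+xy$ for the graph obtained by adding an edge $xy$.

\section{Coloring a planar side}

Let $H$ be a graph and $T\subseteq V(H)$. The {\it pattern on $T$} of a 4-coloring of $H$ is
the partition of $T$ in which two vertices lie in the same part if and only if they have the
same color. We say that $H$ {\it realizes} a partition of $T$ if it is the pattern of some
4-coloring of $H$. Two colorings with the same pattern on $T$ can be made to agree on $T$ by
permuting the colors of one of them. Hence,
\begin{itemize}
\item [$(*)$] if two graphs $H$ and $L$ realize a common partition of $V(H)\cap V(L)$, then
$H\cup L$ is 4-colorable.
\end{itemize}

\begin{lem}\label{patterns}
Let $T$ be an independent set in a graph $H$ such that $(H,T)$ is planar.
\begin{itemize}
\item [$(i)$] If $|T|\le 3$, then $H$ realizes every partition of $T$.
\item [$(ii)$] If $|T|=4$, then $H$ realizes every partition of $T$, with at most one
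exception.
\end{itemize}
\end{lem}

\begin{proof}
Fix a drawing of $H$ in a closed disc with $T$ on the boundary. The Four Color Theorem enters
through the following claim.
\begin{itemize}
\item [(1)] Let $J$ be a graph with vertex set $T$ such that $H\cup J$ is planar, and let
$\pi$ be a partition of $T$ whose parts induce connected subgraphs of $J$. Then $H$ has a
4-coloring that is constant on each part of $\pi$ and gives different colors to any two parts
joined by an edge of $J$.
\end{itemize}
Indeed, contract each part of $\pi$ in $H\cup J$ to a single vertex, and discard loops and
repeated edges. The resulting graph is planar, so it has a 4-coloring. Give each vertex of $H$
the color of its image. Since $T$ is independent in $H$, the two ends of an edge of $H$ have
distinct, adjacent images. So this is a 4-coloring of $H$, and it has the stated properties.
$\Box$

\medskip

If $|T|\le 3$, then the complete graph on $T$ can be drawn outside the disc. Taking it as $J$
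in (1) proves $(i)$.

Now let $T=\{t_1,t_2,t_3,t_4\}$, numbered in order around the boundary, and let $C$ be the
cycle $t_1t_2t_3t_4t_1$. Call two vertices of $T$ {\it consecutive} if they are adjacent in
$C$. Each of the graphs $J_1=C+t_1t_3$ and $J_2=C+t_2t_4$ can be drawn outside the disc, so (1)
applies to both.
\begin{itemize}
\item [(2)] $H$ realizes every partition $\pi$ of $T$ that has two consecutive vertices in the
same part.
\end{itemize}
By symmetry, let $t_1$ and $t_2$ be in the same part. The only nonadjacent pair in $J_1$ is
$\{t_2,t_4\}$, and $t_1$ is adjacent in $J_1$ to both $t_2$ and $t_4$. Therefore every part of
$\pi$ induces a connected subgraph of $J_1$, and any two parts are joined by an edge of $J_1$.
So the coloring given by (1) has pattern $\pi$. $\Box$

\medskip

Four partitions remain, namely
\[
\begin{array}{ll}
\pi_{00}=\{\{t_1,t_3\},\{t_2,t_4\}\}, & \pi_{01}=\{\{t_1,t_3\},\{t_2\},\{t_4\}\},\\[3pt]
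\pi_{10}=\{\{t_1\},\{t_3\},\{t_2,t_4\}\},\qquad & \pi_{11}=\{\{t_1\},\{t_3\},\{t_2\},\{t_4\}\}.
\end{array}
\]
The first index records whether $t_1$ and $t_3$ are in different parts, and the second does the
same for $t_2$ and $t_4$.
\begin{itemize}
\item [(3)] Each row and each column of this array contains a partition realized by $H$.
\end{itemize}
To see this, apply (1) with $J=J_1$, first to $\pi_{01}$ and then to $\pi_{11}$. Both colorings
give different colors to consecutive vertices. The vertices $t_1,t_3$ have the same color in
the first and different colors in the second, so the two patterns lie in the first and second
row, respectively. The columns are handled in the same way with $J=J_2$. $\Box$

\begin{itemize}
\item [(4)] If $H$ realizes $\pi_{ab}$, then $H$ realizes $\pi_{1-a,b}$ or $\pi_{a,1-b}$.
\end{itemize}
Take a 4-coloring of $H$ with pattern $\pi_{ab}$. No color appears on both $\{t_1,t_3\}$ and
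$\{t_2,t_4\}$. So, after permuting colors, $t_1,t_3$ have colors in $\{1,3\}$ and $t_2,t_4$
have colors in $\{2,4\}$. Let $H_{13}$ and $H_{24}$ be the subgraphs of $H$ induced by the
vertices with colors in $\{1,3\}$ and in $\{2,4\}$, respectively. These subgraphs are disjoint,
whereas in the disc every path from $t_1$ to $t_3$ meets every path from $t_2$ to $t_4$. Hence
$t_1,t_3$ lie in different components of $H_{13}$, or $t_2,t_4$ lie in different components of
$H_{24}$. In the first case, interchange the colors 1 and 3 on the component of $H_{13}$
containing $t_1$. The only vertex of $T$ that changes color is $t_1$, and the new pattern is
$\pi_{1-a,b}$. In the second case, we obtain $\pi_{a,1-b}$ in the same way. $\Box$

\medskip

Suppose that two partitions of $T$ are not realized by $H$. By (2) they belong to the array,
and by (3) they share neither a row nor a column. So they are $\pi_{1-a,b}$ and $\pi_{a,1-b}$
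for some $a,b\in\{0,1\}$. Then $H$ realizes $\pi_{ab}$ by (3), which contradicts (4). This
proves $(ii)$.
\end{proof}

\section{Paths from a vertex to the cut}

The next lemma follows at once from Menger's theorem and the 4-connectivity of Haj\'{o}s graphs
\cite{YZ06}. We derive it from Lemma~\ref{patterns}$(i)$ instead, so that our proof does not
depend on \cite{YZ06}.

\begin{lem}\label{fan}
Let $(G_1,G_2)$ be a 4-separation in a Haj\'{o}s graph $G$, let $T=V(G_1\cap G_2)$, and suppose
that $(G_1,T)$ is planar. Then for every $v\in V(G_1)\setminus T$, there are four paths in
$G_1$ from $v$ to $T$ that pairwise share only $v$.
\end{lem}

\begin{proof}
Suppose that the maximum number of such paths is $k\le 3$, and fix $k$ of them. By Menger's
theorem, some set $S\subseteq V(G_1)\setminus\{v\}$ of size $k$ meets every path in $G_1$ from
$v$ to $T$. Each of the $k$ fixed paths then contains exactly one vertex of $S$. For $s\in S$,
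let $Q_s$ be the segment of the fixed path through $s$ that runs from $s$ to the end of that
path in $T$. (It may consist of $s$ alone.)

Let $X$ be the vertex set of the component of $G_1-S$ containing $v$. Then $X\cap T=\emptyset$.
So every edge of $G$ with an end in $X$ belongs to $G_1$ and has its other end in $X\cup S$.
Let $H$ be the graph formed by these edges on the vertex set $X\cup S$. Then $S$ is independent
in $H$, $G=H\cup (G-X)$, and $V(H)\cap V(G-X)=S$.

Every vertex of $Q_s$ other than $s$ is joined to $T$ by a path in $G_1-S$, and hence is not in
$X$. Thus the paths $Q_s$ are pairwise disjoint, and $Q_s$ meets $H$ only in $s$. Draw $G_1$ in
a closed disc with $T$ on the boundary, keep only $H$ and the paths $Q_s$, and contract each
$Q_s$ onto its end in $T$. This shows that $(H,S)$ is planar.

By the minimality of $G$, the graph $G-X$ has a 4-coloring. By Lemma~\ref{patterns}$(i)$, its
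pattern on $S$ is also realized by $H$. So $G$ is 4-colorable by $(*)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $T=V(G_1\cap G_2)=\{t_1,t_2,t_3,t_4\}$ and $D=V(G_1)\setminus T$, and assume for a
contradiction that $|D|\ge 2$. Let $H$ be obtained from $G_1$ by deleting all edges with both
ends in $T$, and let $L=G-D$. Then $G=H\cup L$, $V(H)\cap V(L)=T$, the set $T$ is independent
in $H$, and $(H,T)$ is planar.

By the minimality of $G$, the graph $L$ is 4-colorable. By $(*)$, no partition of $T$ is
realized by both $L$ and $H$; and by Lemma~\ref{patterns}$(ii)$, at most one partition is not
realized by $H$. Therefore,
\begin{itemize}
\item [(1)] all 4-colorings of $L$ have the same pattern $\pi$ on $T$.
\end{itemize}

Choose $v\in D$. By Lemma~\ref{fan}, $G_1$ has paths $P_1,P_2,P_3,P_4$ from $v$ to
$t_1,t_2,t_3,t_4$, respectively, that pairwise share only $v$. In particular, $P_i$ meets $L$
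only in $t_i$. We use these paths to show that
\begin{itemize}
\item [(2)] $G$ contains a subdivision of a graph $L'$ that is not 4-colorable and has at most
$|V(L)|+1$ vertices.
\end{itemize}
First, suppose that distinct vertices $t_i,t_j$ lie in the same part of $\pi$. Then
$t_it_j\notin E(L)$, and we let $L'=L+t_it_j$. By (1), $L'$ is not 4-colorable; and
$L\cup P_i\cup P_j$ is a subdivision of $L'$.

Otherwise, $\pi$ has four parts, and we let $L'$ be obtained from $L$ by adding a new vertex
adjacent to $t_1,t_2,t_3,t_4$. By (1), every 4-coloring of $L$ uses all four colors on $T$, so
$L'$ is not 4-colorable; and $L\cup P_1\cup P_2\cup P_3\cup P_4$ is a subdivision of $L'$.
$\Box$

\medskip

By (2), a $K_5$-subdivision in $L'$ would yield one in $G$. So $L'$ contains no
$K_5$-subdivision and is not 4-colorable. But $|V(L')|\le |V(G)|-|D|+1<|V(G)|$, contrary to the
minimality of $G$. Hence $|D|\le 1$, that is, $|V(G_1)|\le 5$. \qed

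\begin{thebibliography}{99}

\bibitem{AH77} K. Appel and W. Haken, Every planar map is four colorable. Part I: Discharging,
{\it Illinois J. Math.} {\bf 21} (1977) 429--490.

\bibitem{AHK77} K. Appel, W. Haken, and J. Koch, Every planar map is four colorable. Part II:
Reducibility, {\it Illinois J. Math.} {\bf 21} (1977) 491--567.

\bibitem{Bi13} G. D. Birkhoff, The reducibility of maps, {\it Amer. J. Math.} {\bf 35} (1913)
115--128.

\bibitem{Ca79} P. A. Catlin, Haj\'{o}s' graph-coloring conjecture: variations and
counterexamples, {\it J. Combin. Theory Ser. B} {\bf 26} (1979) 268--274.

\bibitem{Di52} G. A. Dirac, A property of 4-chromatic graphs and some remarks on critical
graphs, {\it J. London Math. Soc.} {\bf 27} (1952) 85--92.

\bibitem{DLM25} Z. Dvo\v{r}\'{a}k, B. Lidick\'{y}, and B. Mohar, On a conjecture concerning
4-coloring of graphs with one crossing, arXiv:2504.08327 (2025).

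\bibitem{GIM26} A. Gir\~{a}o, F. Illingworth, B. Mohar, S. Norin, R. Steiner, Y. Tamitegama,
J. Tan, D. R. Wood, and J. H. Yip, The Dominating 4-Colour Theorem, arXiv:2605.10112 (2026).

\bibitem{HWY20} D. He, Y. Wang, and X. Yu, The Kelmans--Seymour conjecture I--IV,
{\it J. Combin. Theory Ser. B} {\bf 144} (2020).

\bibitem{Me27} K. Menger, Zur allgemeinen Kurventheorie, {\it Fund. Math.} {\bf 10} (1927)
96--115.

\bibitem{RSST97} N. Robertson, D. Sanders, P. Seymour, and R. Thomas, The four-colour theorem,
{\it J. Combin. Theory Ser. B} {\bf 70} (1997) 2--44.

\bibitem{SY16} Y. Sun and X. Yu, On a coloring conjecture of Haj\'{o}s, {\it Graphs Combin.}
{\bf 32} (2016) 351--361.

\bibitem{XXYY19} Q. Xie, S. Xie, X. Yu, and X. Yuan, Wheels in planar graphs and Haj\'{o}s
graphs, arXiv:1911.10464 (2019).

\bibitem{XXYY20} Q. Xie, S. Xie, X. Yu, and X. Yuan, 4-Separations in Haj\'{o}s graphs,
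arXiv:2004.12468 (2020).

\bibitem{YZ06} X. Yu and F. Zickfeld, Reducing Haj\'{o}s' 4-coloring conjecture to 4-connected
graphs, {\it J. Combin. Theory Ser. B} {\bf 96} (2006) 482--492.

\end{thebibliography}

\end{document}
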